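\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\diag}{{\mathrm{diag}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\pair}[1]{\langle {#1} \rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Theta Liftings for $(\GL_m,\GL_n)$ without Cuspidality]{Theta Liftings for $(\GL_m,\GL_n)$ Type Dual Pairs of Loop Groups without Cuspidality}
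\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the automorphic forms on $\GL_n$ whose theta lifting to the loop group of $\GL_m$ converges absolutely, and we compute all these liftings. For $m\le n$ the lifting is an absolutely convergent Eisenstein series. This includes a Siegel--Weil formula in the optimal range $m<n$. For $m>n$ the lifting is a limit of partial sums of an Eisenstein series which does not converge absolutely.
\end{abstract}
\maketitle

\section{Introduction}

Theta lifting carries automorphic forms from one member of a dual pair to the other, and a basic problem is to identify the result. For loop groups, the Weil representation and its theta functional were constructed in \cite{Z,LZ1}. Garland and Zhu \cite{GZ1,GZ2} proved a Siegel--Weil formula for $(\Sp_{2n},\mathrm O(V))$ with $V$ anisotropic of dimension greater than $6n+2$. Liu and Zhu \cite{LZ2} studied isotropic $V$ and the tower property. For pairs of type II, Chen and Zhu \cite{CZ} showed that a cusp form on $\GL_n$ lifts to an Eisenstein series on the loop group of $\GL_n$; see \cite{Wa} for the classical lifting. We know of no other result for loop pairs of this type. Here we remove both hypotheses of \cite{CZ}, the equality of the ranks and the cuspidality.

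We need some notation. Let $\BA\pair t$ be the restricted product of the fields $\BQ_v((t))$ with respect to the rings $\BZ_v((t))$, and let $\BA\pair t_+$ be its subring of power series. Put $K=\BQ((t))\cap\BA\pair t$ and $R=K\cap\BQ[[t]]$. Then $R$ is a discrete valuation ring with fraction field $K$ and residue field $\BQ$. Let $G(\BQ)=\GL_m(K)$, and let $\widetilde G(\BA)$ be the central extension of $\GL_m(\BA\pair t)$ that acts in the Weil representation $\omega$. Let
\[
H(\BQ)=\GL_n(R),\qquad H(\BA)^1=\{h\in\GL_n(\BA\pair t_+):|\det h(0)|=1\}.
\]
We give $[H]=H(\BQ)\backslash H(\BA)^1$ and $[\GL_n]=\GL_n(\BQ)\backslash\GL_n(\BA)^1$ their invariant probability measures. Functions on $[\GL_n]$ are pulled back to $[H]$ by $h\mapsto h(0)$.

Let $V_-$ be the space of pairs $(x,y)$ of $m\times n$ matrices over $t^{-1}\BQ[t^{-1}]$. The representation $\omega$ acts on functions on $V_{-,\BA}$. The test functions of \cite{CZ} are generated by certain pure tensors, which we call \emph{basic} (Section 2.1). They depend on a loop rotation $q>1$, and the simplest one is the Gaussian $\Phi$. With $\theta(f)=\sum_{z\in V_-}f(z)$, the theta lifting of $\varphi$ is
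\begin{equation}\label{lift}
\Theta_f(\varphi,g)=\int_{[H]}\theta(\omega(h)\omega(g)f)\,\varphi(h)\,dh,\qquad g\in\widetilde G(\BA).
\end{equation}

Next put $r=\min(m,n)$. Let $P(\BQ)$ be the group of $\gamma\in\GL_m(R)$ such that $\gamma(0)$ is block upper triangular of type $(r,m-r)$. Thus $P(\BQ)=\GL_m(R)$ if $m\le n$. For $x\in M_{r\times n}(\BA)$ set
\[
f^\flat(x)=\int_{M_{r\times n}(\BA)}f\Big(0,\binom y0t^{-1}\Big)\psi(-\tr xy^\T)\,dy,
\]
where $\psi$ is the standard character of $\BQ\backslash\BA$ and $\T$ denotes transposition. Define
\begin{align*}
I_f(\varphi,g)&=\int_{[\GL_n]}\ \sum_{x\in M_{r\times n}(\BQ),\ \operatorname{rank}x=r}(\omega(g)f)^\flat(xh)\,\varphi(h)\,dh,\\
E_f(\varphi,g)&=\sum_{\gamma\in P(\BQ)\backslash G(\BQ)}I_f(\varphi,\gamma g).
\end{align*}
So $E_f$ is the Eisenstein series induced from the full rank part of the classical theta lifting to $\GL_r$. For $m=n$ it is the series of \cite{CZ}. A coset $P(\BQ)\gamma$ is determined by the two lattices $L=\gamma^\T R^m$ and $L'=\gamma^\T(tR^r\oplus R^{m-r})$. We write $E^N_f(\varphi,g)$ for the sum over the cosets with
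\[
L'=tL+t^NR^m,\qquad L\subseteq t^{-N}R^m.
\]

In our main theorem, automorphic forms are finite under the maximal compact subgroup and the center of the enveloping algebra. All automorphic forms on $\GL_1$ count as cuspidal.

\begin{thm}\label{main}
Let $m,n\ge1$ and $q>1$. For an automorphic form $\varphi$ on $[\GL_n]$ the following are equivalent.
\begin{enumerate}[(a)]
\item The integral \eqref{lift} converges absolutely for all basic $f$ and all $g$.
\item It converges absolutely for $f=\Phi$ and $g=1$.
\item Either $m<n$ and $\varphi\in L^p([\GL_n])$ for some $p>n/(n-m)$, or $m\ge n$ and $\varphi$ is cuspidal.
\end{enumerate}
Suppose that these conditions hold. Let $f$ be basic and $g\in\widetilde G(\BA)$.
\begin{enumerate}[(i)]
\item If $m\le n$, then $E_f(\varphi,g)$ converges absolutely and
\[
\Theta_f(\varphi,g)=E_f(\varphi,g).
\]
\item If $m>n$, then
\[
\Theta_f(\varphi,g)=\lim_{N\to\infty}E_f^N(\varphi,g),
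\]
and $E_f(\varphi,g)$ fails to converge absolutely whenever $\Theta_f(\varphi,g)\ne0$. If $\varphi\ne0$, this happens for some basic $f$ at $g=1$.
\end{enumerate}
\end{thm}

The constant function gives a Siegel--Weil formula.

\begin{thm}\label{SW}
If $m<n$, then for all basic $f$ and all $g\in\widetilde G(\BA)$,
\[
\int_{[H]}\theta(\omega(h)\omega(g)f)\,dh=\sum_{\gamma\in\GL_m(R)\backslash\GL_m(K)}(\omega(\gamma g)f)(0),
\]
and both sides converge absolutely. If $m\ge n\ge2$, both sides are infinite for $f=\Phi$ and $g=1$.
\end{thm}

Both theorems come from an identity for the theta kernel itself (Theorem \ref{kernel}). It also computes the liftings of functions on the groups $\GL_n(\BA[t]/t^k)$ which do not come from $\GL_n(\BA)$. For cusp forms with $n\ge2$, the limit formula holds on the whole space $\CS'$ of test functions used in \cite{CZ}, and the lifting is nonzero exactly when $m\ge n$ (Theorem \ref{cusp}). We do not treat noncuspidal forms on all of $\CS'$, and we do not regularize divergent integrals.

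As in \cite{CZ}, we work in Kapranov's model \cite{Ka} and unfold finite truncations of the theta series. Without cuspidality the degenerate orbits contribute to every truncation. We show that their total contribution at level $N$ is $O(e^{-cN^2})$, both pointwise and in $L^p$ for every $1\le p<n/m$.

Section 2 sets up the two models of the Weil representation and bounds the theta kernel. Section 3 proves the kernel identity. Section 4 contains the $L^p$ estimates for $m<n$, and Section 5 deals with cusp forms. In Section 6 we show that condition (c) is necessary and complete the proofs.

\section{Weil Representation}

We fix a real number $q>1$. The letters $C,c$ denote positive constants which may change from line to line. They may depend on $m,n,q$ and the test function, but not on $N$, on $h\in H(\BA)^1$, or on a lattice.

\subsection{Test functions}
Let $W=M_{m\times n}\oplus M_{m\times n}$, with symplectic form $\tr(x_1y_2^\T-x_2y_1^\T)$, and let $\Sp=\Sp(W)$. We map $\GL_m\times\GL_n$ to $\Sp$ by the action $(x,y)\mapsto(g^\T xh,\,g^{-1}yh^{-\T})$. We identify $V_-$ with $W((t))/W[[t]]$. For the construction of $\omega$ see \cite{Z} or \cite[Section 2]{GZ2}. It satisfies
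\begin{equation}\label{abs}
|\omega(b)f(z)|=|f(zb)|,\qquad b\in\Sp(\BA\pair t_+).
\end{equation}
The rotation $\omega(q)$ substitutes $q^{-j}x_j$ and $q^{-j-1}y_j$ for the coefficients $x_j$ and $y_j$ of $t^j$ at the real place.

At a finite place $v$, a function is \emph{elementary} if it is bounded and fixed by a congruence subgroup of the Heisenberg group. For some integer $D\geq1$ it is then supported on the points with coordinates in $D^{-1}\BZ_v$, and periodic under the points with coordinates in $D\BZ_v$ \cite[Section 3]{GZ2}.

\begin{defn}
A function $f=\omega(q)\prod_v\phi_v$ is \emph{basic} if $\phi_\infty$ is the standard Gaussian times a polynomial in finitely many coordinates, $\phi_v$ is elementary for all finite $v$, and $\phi_v$ is the characteristic function of the integral points for almost all $v$. We write $f=\Phi$ when the polynomial is $1$ and every finite $\phi_v$ is this characteristic function.
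\end{defn}

Let $\CS'$ be the span of the $\widetilde\Sp(\BA\pair t)$-translates of the basic functions. Let $\CS^G\subseteq\CS'$ be the span of their $\widetilde G(\BA)$-translates.

In \cite{CZ} the rotation may be any idele of norm greater than $1$. Such an idele is the product of a real number $q>1$, an element of $\widehat\BZ^\times$, and a rational number. The second factor preserves the basic functions. The third only rescales $t$ in all rational objects below. So we lose nothing by taking $q$ real.

For a Laurent polynomial with coefficients in a Euclidean space we put
\[
\Big\|\sum z_jt^j\Big\|^2=\sum q^{-2j}|z_j|^2.
\]
We use the same norm on Laurent series taken modulo a power of $t$. On all these truncations, multiplication by $t$ has norm at most $q^{-1}$.

\begin{lem}\label{red}
Let $\mathbf G$ be $\Sp$ or a general linear group. Every $b\in\mathbf G(\BA\pair t_+)$ can be written $b=\gamma u\,b(0)$, where $\gamma\in\mathbf G(R)$, $u(0)=1$, $u_v\in\mathbf G(\BZ_v[[t]])$ for all finite $v$, and $u_\infty^{\pm1}$ have operator norm at most $C$ on all truncations. Here $C$ does not depend on $b$.
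\end{lem}

\begin{proof}
Let $\Sigma$ be a finite set of primes outside of which $b$ and $b^{-1}$ are integral. As $\mathbf G$ is smooth over $\BZ$, the graded pieces of its $t$-adic congruence filtration are copies of its Lie algebra $\mathfrak g$, over any base ring. If $\mathcal D$ is a bounded fundamental domain for $\mathfrak g(\BZ)$ in $\mathfrak g(\BR)$, then
\[
\mathfrak g(\BR)\times\prod_{v\in \Sigma}\mathfrak g(\BQ_v)=\mathfrak g(\BZ[1/\Sigma])+\mathcal D\times\prod_{v\in \Sigma}\mathfrak g(\BZ_v).
\]
Multiply $b\,b(0)^{-1}$ on the left by elements of $\mathbf G(\BZ[1/\Sigma][[t]])$ congruent to $1$ modulo $t,t^2,\dots$, correcting one coefficient at a time. In the $t$-adic limit we get an element $u$ which is integral at all finite places and has $u_\infty=\exp(\sum_{j\ge1}\xi_jt^j)$ with $\xi_j\in\mathcal D$. The operator $\sum\xi_jt^j$ has norm at most $C\sum_{j\ge1}q^{-j}$.
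\end{proof}

In particular, each point of $[H]$ has a representative $h=u\,h(0)$ with $u$ as in the lemma and $h(0)\in\SL_n(\BR)\times\GL_n(\widehat\BZ)$. We call it \emph{reduced} if
\[
1+\log\max\big(|h(0)_\infty|,\,|h(0)_\infty^{-1}|\big)
\]
is as small as possible, where $|\cdot|$ is the operator norm. We denote this minimum by $\rho(h)$. It is a function on $[\GL_n]$.

\begin{lem}\label{iwa}
The space $\CS'$ is spanned by the functions $\omega(b)f$ with $f$ basic and $b\in\Sp(\BA\pair t_+)$. The space $\CS^G$ is spanned by those with $b\in\GL_m(\BA\pair t_+)$.
\end{lem}

\begin{proof}
Write $\omega(g)\omega(q)=\omega(q)\omega(g')$. Apply to $g'$ the Iwasawa decomposition of the loop group of $\Sp$ or of $\GL_m$ (\cite{G1}, \cite[Section 2]{GZ2}). Up to the center, $g'=b\kappa$, where $b$ lies in the group over $\BA\pair t_+$, $\kappa_v$ lies in the group over $\BZ_v((t))$ for finite $v$, and $\kappa_\infty$ is a Laurent polynomial loop with $\kappa_\infty(t)\kappa_\infty(t^{-1})^\T=1$.

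By \cite[Sections 2 and 3]{GZ2}, $\kappa_v$ preserves the elementary functions and fixes $\phi_v$ for almost all $v$, while $\kappa_\infty$ fixes the Gaussian up to a scalar. Also $\kappa_\infty$ normalizes the Heisenberg Lie algebra $W_\BR[t,t^{-1}]\oplus\BR$. This algebra generates from the Gaussian exactly its polynomial multiples, so $\kappa_\infty$ preserves these. Finally we move $\omega(q)$ back past $\omega(b)$.
\end{proof}

From now on we write $\theta_f(h)=\theta(\omega(h)f)$.

\begin{prop}\label{growth}
For $f\in\CS'$ and $h\in H(\BA)^1$ we have
\[
\sum_{z\in V_-}|\omega(h)f(z)|\le e^{C\rho(h)^2}.
\]
\end{prop}

\begin{proof}
We may assume that $f=\omega(b)f'$ with $f'$ basic, and that $h$ is reduced. The function $f'$ is supported on points with a bounded denominator, and $|f'(z)|\le Ce^{-c\|z_\infty\|^2}$. Apply Lemma \ref{red} to $hb$. Its rational factor only permutes $V_-$. So by \eqref{abs} the sum is at most
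\[
C\prod_{j\ge1}\Big(\sum_{i\in\BZ}e^{-\pi i^2q^{2j}/w^2}\Big)^{2mn}\le C\prod_{j\ge1}(1+wq^{-j})^{2mn},\qquad w=Ce^{\rho(h)}.
\]
There are $O(\rho(h))$ indices $j$ with $q^j\le w$, and the product over the other indices is bounded.
\end{proof}

\begin{rmk}\upshape
In \cite{CZ} the convergence of \eqref{lift} is attributed to polynomial growth of $\theta_f$. However, the square in Proposition \ref{growth} cannot be removed when $n\ge2$. For $h=\diag(a^{-1},a,1,\dots,1)\in\SL_n(\BR)$ all terms of $\theta_\Phi(h)$ are nonnegative. The $(1,1)$ entry of $x$ alone gives $\theta_\Phi(h)\ge\prod_{j\ge1}\max(1,aq^{-j})$, which exceeds $e^{c(\log a)^2}$ for large $a$. Lemma \ref{decay} below supplies the decay of cusp forms that is needed.
\end{rmk}

\subsection{The lattice model}
A \emph{lattice} is a free $R$-submodule of rank $m$ in $K^m$. Let $\Gr_m$ be the set of lattices, and let $\Lambda_N=t^NR^m$ for $N\in\BZ$. Each lattice has the form $\gamma\,\diag(t^{a_1},\dots,t^{a_m})\Lambda_0$ with $\gamma\in\GL_m(R)$ and unique \emph{exponents} $a_1\le\dots\le a_m$.

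For lattices $L'\subseteq L$ put $X(L',L)=(L/L')^n$. We view the elements of this finite dimensional $\BQ$-space as matrices with $n$ columns. Its adelic points carry the Tamagawa measure, which is preserved by right multiplication by $H(\BA)^1$. For $N\ge1$ let $X_N=X(\Lambda_N,\Lambda_{-N})$. For $f\in\CS'$ define a Schwartz function on $X_{N,\BA}$ by
\[
f_N(x_-+x_+)=\int f(x_-,y)\,\psi(-\Res\tr x_+y^\T)\,dy.
\]
Here $x_-$ and $x_+$ are the polar and regular parts, and $y$ runs over the adelic polar parts of order at most $N$. Let $\hat f_N$ be the Fourier transform of $f_N$ for the pairing $\psi(\Res\tr xy^\T)$.

If $\Lambda_N\subseteq L'\subseteq L\subseteq\Lambda_{-N}$, restrict $f_N$ to $X(\Lambda_N,L)_\BA$ and integrate over the cosets of $X(\Lambda_N,L')_\BA$. This gives a function $f_{L',L}$ on $X(L',L)_\BA$ which does not depend on $N$. We use the comparison of the two models in \cite[Sections 3.4 and 3.5]{CZ}, applied to $\GL_{mn}$. For $\gamma\in G(\BQ)$, $h\in H(\BA)^1$ and $b\in\GL_m(\BA\pair t_+)$ it gives
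\begin{align}
(\omega(\gamma)\omega(h)f)_{L',L}(x)&=f_{\gamma^\T L',\gamma^\T L}(\gamma^\T xh),\label{equi}\\
(\omega(b)f)_N(x)&=|\det b(0)|^{nN}f_N(b^\T x).\label{equib}
\end{align}
By Poisson summation,
\[
\theta_{f,N}(h):=\sum_{x\in X_N}f_N(xh)
\]
is the part of the series $\theta_f(h)$ where $z$ has a pole of order at most $N$. Hence
\begin{equation}\label{limit}
\lim_{N\to\infty}\theta_{f,N}(h)=\theta_f(h),\qquad|\theta_{f,N}(h)|\le e^{C\rho(h)^2}.
\end{equation}

\subsection{Gaussian majorants}
Let $E$ be a finite dimensional $\BQ$-space with a $\BZ$-structure $E_\BZ$ and a Euclidean norm. Put $\deg E=-\log\operatorname{covol}(E_\BZ)$. Poisson summation gives, for $w\ge1$,
\begin{equation}\label{poisson}
e^{\deg E}\le\sum_{\xi\in E_\BZ}e^{-\pi\|\xi\|^2},\qquad
\sum_{\xi\in E_\BZ}e^{-\pi\|\xi\|^2/w^2}\le w^{\dim E}\sum_{\xi\in E_\BZ}e^{-\pi\|\xi\|^2}.
\end{equation}
Give $\Lambda_{-N}/\Lambda_N$ the $\BZ$-structure $\bigoplus t^j\BZ^m$ and the norm $\|\cdot\|$. Each $L/L'$ inherits both as a subquotient, independently of $N$. Multiplication by $t$ identifies the $\BZ$-structures of $L/L'$ and $tL/tL'$, and divides norms by $q$. There is a unique function $\deg$ on $\Gr_m$ with
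\[
\deg\Lambda_0=0,\qquad\deg L-\deg L'=\deg(L/L').
\]
We have $\deg\Lambda_N=-\frac12mN(N-1)\log q$. Let $\mathbf 1$ be the characteristic function of the points that are integral at all finite places, and put
\[
\Phi_{N,w}(x)=q^{-mnN(N-1)/2}\,e^{-\pi\|x_\infty\|^2/w^2}\,\mathbf 1(x),\qquad x\in X_{N,\BA}.
\]
Gaussian integration gives $\Phi_N=\Phi_{N,1}$, $\hat\Phi_N=q^{-mnN}\Phi_{N,q}$, and
\begin{align}
\Phi_{L',L}(x)&=e^{n\deg L'}e^{-\pi\|x_\infty\|^2}\mathbf 1(x),\label{gauss}\\
\int_{X(\Lambda_N,L)_\BA}\Phi_{N,w}(x)\,dx&=w^{n\dim L/\Lambda_N}e^{n\deg L}.\label{gaussint}
\end{align}

\begin{lem}\label{major}
The space $\CS^G$ is spanned by functions $\omega(\gamma)f$, where $\gamma\in\GL_m(R)$ and, for some $w\ge1$ and some integer $D\ge1$,
\begin{equation}\label{maj}
|f_N(x)|+|\hat f_N(x)|\le C^N\Phi_{N,w}(Dx)\qquad\text{for all }N\ge1,\ x\in X_{N,\BA}.
\end{equation}
\end{lem}

\begin{proof}
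Let $f$ be basic. At a finite place, $f_N$ and $\hat f_N$ are Fourier transforms of an elementary function in $mnN$ of its variables. So they are bounded by $C^N$ and are supported on points with a fixed denominator. At almost all places they are the characteristic function of the integral points. At the real place they are $\Phi_N$ and $\hat\Phi_N$ times polynomials which do not depend on $N$ for large $N$. Thus $f$ satisfies \eqref{maj}.

Now let $b=\gamma u\,b(0)\in\GL_m(\BA\pair t_+)$ be as in Lemma \ref{red}. By \eqref{equib} and its Fourier transform, $\omega(u\,b(0))$ preserves \eqref{maj}, with new $C,w,D$. We conclude by Lemma \ref{iwa}.
\end{proof}

\section{The Theta Kernel}

In this section $m$ and $n$ are arbitrary. Fix $k\ge1$, and let $U_k$ be the subgroup of $H$ defined by $h\equiv1\bmod t^k$. The quotient $[U_k]=U_k(\BQ)\backslash U_k(\BA)$ is compact, and we give it mass one. For a function $F$ on $[H]$ put
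\[
F^{(k)}(h)=\int_{[U_k]}F(uh)\,du.
\]
A function on $[H]$ has \emph{level $k$} if it is invariant under $U_k(\BA)$. The functions of level $1$ are the functions on $[\GL_n]$.

\subsection{Step 1: Unfolding}
Let $X^\circ(L',L)$ be the set of $x\in X(L',L)$ whose columns generate the $R$-module $L/L'$. Put
\[
\theta_f^{L',L}(h)=\sum_{x\in X^\circ(L',L)}f_{L',L}(xh).
\]
For $x\in X_N$ let $L_x$ be the lattice generated by $\Lambda_N$ and the columns of $x$. Sorting by $L_x$ writes $X_N$ as the disjoint union of the sets $X^\circ(\Lambda_N,L)$ with $\Lambda_N\subseteq L\subseteq\Lambda_{-N}$. The next lemma recasts the unfolding of \cite[Section 6.1]{CZ} in these terms.

\begin{lem}\label{unfold}
Let $\Lambda\subseteq L$ be lattices and $L'=t^kL+\Lambda$. Let $F$ be a Schwartz function or a nonnegative measurable function on $X(\Lambda,L)_\BA$. Let $\bar F$ be its integral along the fibers of the map to $X(L',L)_\BA$. Then
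\[
\int_{[U_k]}\sum_{x\in X^\circ(\Lambda,L)}F(xuh)\,du=\sum_{x\in X^\circ(L',L)}\bar F(xh).
\]
If $F\ge0$ and $L/\Lambda$ can be generated by fewer than $n$ elements, then
\begin{equation}\label{mean}
\int_{[H]}\sum_{x\in X^\circ(\Lambda,L)}F(xh)\,dh=\int_{X(\Lambda,L)_\BA}F(x)\,dx.
\end{equation}
\end{lem}

\begin{proof}
Put $Y=X(\Lambda,L')$. By Nakayama's lemma, $x$ generates $L/\Lambda$ if and only if it generates $L/L'$. For such $x$ we have $x\cdot t^kM_n(R)=Y$. So the $U_k(\BQ)$-orbits in $X^\circ(\Lambda,L)$ are the cosets $x+Y$, and they are indexed by $X^\circ(L',L)$.

The group $U_k$ acts on $x+Y$ through a finite dimensional unipotent group $U$, by affine maps of determinant one. Both $U$ and the stabilizer $U_x$ have Tamagawa number one. Hence the orbit contributes
\[
\int_{U_x(\BA)\backslash U(\BA)}F(xuh)\,du=\int_{Y_\BA}F((x+y)h)\,dy=\bar F(xh).
\]

For \eqref{mean} take $k=1$, so that $j=\dim L/L'<n$. The Siegel--Rogers mean value formula, in its adelic form \cite{Ro,We}, states that for $j<n$ and $\bar F\ge0$,
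\[
\int_{[\GL_n]}\ \sum_{x\in M_{j\times n}(\BQ),\ \operatorname{rank}x=j}\bar F(xh)\,dh=\int_{M_{j\times n}(\BA)}\bar F(x)\,dx.\qedhere
\]
\end{proof}

\subsection{Step 2: Degenerate orbits}
For a lattice $L$ put $\nu(L)=\max(-a_1,a_r)$, where $r=\min(m,n)$. Call $x\in X_N$ \emph{bad} if $\nu(L_x)\ge N/2$. Define two functions on $[H]$ by
\[
S_N(h)=\sum_{x\in X_N}|f_N(xh)|,\qquad B_N(h)=\sum_{x\in X_N\text{ bad}}|f_N(xh)|.
\]
Like $\theta_{f,N}$, they do not change when $f$ is replaced by $\omega(\gamma)f$ with $\gamma\in\GL_m(R)$. So in estimating these three functions for $f\in\CS^G$ we may assume \eqref{maj}, and we always do so.

\begin{prop}\label{bad}
For $f\in\CS^G$ we have
\[
S_N(h)\le e^{CN\rho(h)},\qquad B_N(h)\le e^{CN\rho(h)-cN^2}.
\]
\end{prop}

\begin{proof}
Take $h$ reduced. Replacing $x$ by $x/D$ does not change $L_x$. By \eqref{maj} it is therefore enough to bound the mass of the relevant integral $x$ for the weight $\Phi_{N,w}(x)$, where now $w=Ce^{\rho(h)}\ge1$.

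This weight is a product over the coordinates of $x$. Summing over a coordinate of degree $i$ in $t$ gives at most $1+wq^i\le2w\max(1,q^i)$. The product of the numbers $\max(1,q^i)$ cancels the factor $q^{-mnN(N-1)/2}$. So the total mass is at most $A=(2w)^{2mnN}$, which proves the first bound.

For the second bound we may assume that $j=\lfloor N/4r\rfloor\ge1$. View $x$ as a matrix of Laurent polynomials. Let $e_i$ be the least valuation of an $i\times i$ minor taken from its first $i$ columns, with $e_0=0$. Suppose that $x$ has a pole of order at most $j$, and that $e_i\le e_{i-1}+j$ for $1\le i\le r$. Then the $r$ elementary divisors of $x$ have valuations at least $-j$, and the sum of these valuations is at most $rj$. So each is at most $(2r-1)j<N/2$. These valuations are therefore the first $r$ exponents of $L_x$, and $x$ is not bad. It remains to bound the mass of the $x$ for which one of the two assumptions fails.

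Suppose that a given coordinate of degree less than $-j$ is nonzero. Since $e^{-y}\le j!\,y^{-j}$ for $y>0$, the sum over this coordinate is at most
\[
\sum_{i\ne0}e^{-\pi i^2q^{2j}/w^2}\le4\,j!\,w^{2j}q^{-2j^2}.
\]
So the first assumption fails on a set of mass at most $4mnN\,j!\,w^{2j}q^{-2j^2}A$.

Suppose that $i\le r$ is the first index with $e_i>e_{i-1}+j$. Choose $i-1$ rows on which the first $i-1$ columns have a minor $\mu$ of valuation $e_{i-1}$. Choose one more row $l$. The resulting $i\times i$ minor is $\pm\mu x_{li}$ plus terms that do not involve the entry $x_{li}$. Its valuation exceeds $e_{i-1}+j$. Hence the other entries of $x$ determine $x_{li}$ modulo $t^{j+1}$. The coordinates of $x_{li}$ of degrees $0,\dots,j$ then contribute at most $1$ each. There are boundedly many choices of $i$ and of the rows. So the second assumption fails on a set of mass at most $Cq^{-j(j+1)/2}A$.

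Both masses are at most $e^{CN\rho(h)-cN^2}$.
\end{proof}

\subsection{Step 3: Passing to the limit}
Let $\CP$ be the set of pairs of lattices $L'\subseteq L$ with $L/L'\cong(R/t^k)^r$. Let $\CP_N$ be the subset on which $L'=t^kL+\Lambda_N$ and $L\subseteq\Lambda_{-N}$.

\begin{lem}\label{pairs}
\begin{enumerate}[(i)]
\item If $m\le n$, then $\CP=\{(t^kL,L):L\in\Gr_m\}$, and $\CP_N$ is given by $a_1\ge-N$ and $a_m\le N-k$.
\item If $m>n$, the sets $\CP_N$ are pairwise disjoint.
\item If $N\ge2k$ and $x\in X_N$ is not bad, then $(t^kL_x+\Lambda_N,L_x)\in\CP_N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from $r=m$. For (ii), suppose that $(L',L)\in\CP_N\cap\CP_{N'}$ with $N'>N$. The module $L'/t^kL$ is the image of both $\Lambda_N$ and $t^{N'-N}\Lambda_N$. It vanishes by Nakayama's lemma, which contradicts $r<m$. In (iii), the exponents of $L_x$ satisfy $a_i\le N-k$ for $i\le r$. They satisfy $a_i=N$ for $i>r$, because $L_x/\Lambda_N$ is generated by $n$ elements.
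\end{proof}

By Lemma \ref{unfold}, the $U_k$-average of the terms of $\theta_{f,N}$ with $L_x=L$ is $\theta_f^{L',L}$, where $L'=t^kL+\Lambda_N$. For $N\geq 2k$, Lemma \ref{pairs}(iii) therefore gives
\begin{equation}\label{err}
\sum_{\CP_N}|\theta_f^{L',L}|\le S_N^{(k)},\qquad\Big|\theta_{f,N}^{(k)}-\sum_{\CP_N}\theta_f^{L',L}\Big|\le B_N^{(k)}.
\end{equation}
If $m\le n$ and $N>2k$, a pair in $\CP_N\setminus\CP_{N-1}$ has $\nu(L)\ge N-k\ge N/2$. So it comes from bad elements of $X_N$. Thus
\begin{equation}\label{total}
\sum_{\CP}|\theta_f^{L',L}|\le S_{2k}^{(k)}+\sum_{N>2k}B_N^{(k)}\qquad(m\le n).
\end{equation}

\begin{defn}
A measurable function $\varphi$ on $[H]$ is \emph{admissible} if for every $f\in\CS^G$ each $S_N\varphi$ is integrable and
\[
\sum_N\int_{[H]}B_N|\varphi|\,dh<\infty,\qquad\lim_{N\to\infty}\int_{[H]}|\theta_f-\theta_{f,N}|\,|\varphi|\,dh=0.
\]
It is \emph{strongly decreasing} if $\varphi\,e^{A\rho^2}$ is bounded for every $A>0$.
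\end{defn}

Since $\sum_Ne^{CN\rho-cN^2}\le e^{C'\rho^2}$, Proposition \ref{bad} and \eqref{limit} show that strongly decreasing functions are admissible.

\begin{thm}\label{kernel}
Let $f\in\CS^G$ and $k\ge1$. For every $h\in H(\BA)^1$,
\[
\int_{[U_k]}\theta_f(uh)\,du=\lim_{N\to\infty}\sum_{(L',L)\in\CP_N}\theta_f^{L',L}(h).
\]
If $\varphi$ is admissible of level $k$, then $\theta_f\varphi$ is integrable and
\[
\int_{[H]}\theta_f\,\varphi\,dh=\lim_{N\to\infty}\sum_{(L',L)\in\CP_N}\int_{[H]}\theta_f^{L',L}\,\varphi\,dh.
\]
If $m\le n$, each of the two limits equals the corresponding sum over all pairs $(t^kL,L)$ with $L\in\Gr_m$, and these sums converge absolutely.
\end{thm}

\begin{proof}
The function $\rho$ has level $1$. So \eqref{limit} gives $\theta_{f,N}^{(k)}(h)\to\theta_f^{(k)}(h)$, and Proposition \ref{bad} gives $\sum_NB_N^{(k)}(h)<\infty$. The pointwise statements now follow from \eqref{err} and \eqref{total}. For the others, integrate the same inequalities against $|\varphi|$. Averaging over $U_k$ does not change an integral against a function of level $k$.
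\end{proof}

\section{The case $m<n$}

We prove in this section that, for $m<n$, every function in $L^p([H])$ with $p>n/(n-m)$ is admissible.

\subsection{A sum over the affine Grassmannian}
In this subsection $m$ is arbitrary. We put $\ell=\log q$.

\begin{lem}\label{degbound}
A lattice with exponents $a_i$ satisfies $\deg L\le-\frac\ell2\sum_ia_i(a_i-1)$.
\end{lem}

\begin{proof}
The space $(L\cap\Lambda_j)/(L\cap\Lambda_{j+1})$ has dimension $d_j=\#\{i:a_i\le j\}$. It injects into $\Lambda_j/\Lambda_{j+1}$ by an integral map which does not increase norms. Every subgroup of $\BZ^m$ has covolume at least $1$ in its span, so this space has degree at most $d_jj\ell$. For large $N$, sum over $j<N$ and add $\deg\Lambda_N$.
\end{proof}

The next series is a maximal parabolic Eisenstein series on the loop group. Godement's range, which is covered by Garland's theorem \cite{G2}, is $s>2m$. We need the range $s>m$, so we give a direct proof.

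\begin{prop}\label{zeta}
The series $\sum_{L\in\Gr_m}e^{s\deg L}$ converges for $s>m$.
\end{prop}

\begin{proof}
Let $d=d(L)=\sum a_i$. Comparing $L/\Lambda_N$ with $tL/\Lambda_{N+1}$ shows that $\deg(L/tL)=d\ell$. Hence
\[
\Delta(L)=\deg L+\frac{\ell}{2m}\,d(d-m)
\]
satisfies $\Delta(tL)=\Delta(L)$. By Lemma \ref{degbound} and the Cauchy--Schwarz inequality, $\Delta\le0$. Since $\sum_de^{-s\ell d(d-m)/2m}$ converges, it suffices to show that $\sum e^{s\Delta(L)}$ converges when $L$ runs over $\Gr_m/t^\BZ$.

Choose a shortest nonzero integral vector $\xi$ in each $L/tL$, compatibly with multiplication by $t$. Put
\[
\tau(L)=-\log\|\xi\|-d\ell/m,\qquad L^+=tL+R\xi.
\]
Then $d(L^+)=d+m-1$ and $\deg L^+=\deg(tL)-\log\|\xi\|$. This gives
\begin{equation}\label{step}
\Delta(L^+)=\Delta(L)+\tau(L)-\frac{(m-1)\ell}{2m}.
\end{equation}

We claim that, for every lattice $M$ and every integer $j\ge0$,
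\begin{equation}\label{count}
\#\{L:L^+=M,\ j\le\tau(L)<j+1\}\le Ce^{mj}.
\end{equation}
Let $L$ be in this set and $E=M/tM$. Consider the exact sequence
\[
0\to tL/tM\to E\to M/tL\to0.
\]
The integral points of $M/tL$ are generated by $\xi$. Since $\xi$ is shortest in $L/tL$, a nonzero integral vector of the quotient $L/M$ has length at least $\frac{\sqrt3}2\|\xi\|$. So every nonzero integral vector of $E$ has length at least $\|\xi\|/2q$. By Mahler's transference theorem \cite[Chapter VIII]{Ca}, the dual of $E_\BZ$ has $m$ independent vectors of length at most $b:=Ce^{j+d(M)\ell/m}$. This dual has covolume $e^{d(M)\ell}$. It therefore has at most $Cb^me^{-d(M)\ell}\le Ce^{mj}$ vectors of length at most $b$. The map $E_\BZ\to\BZ\xi\cong\BZ$ is a dual vector of length $\|\xi\|^{-1}\le b$, and its kernel determines $L$. This proves \eqref{count}.

Since $s>m$, \eqref{step} and \eqref{count} give an integer $\tau_0>\ell$ such that, for all $M$,
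\[
\sum_{L^+=M,\ \tau(L)\ge\tau_0}e^{s\Delta(L)}\le Ce^{s\Delta(M)}\sum_{j\ge\tau_0}e^{(m-s)j}\le\tfrac12e^{s\Delta(M)}.
\]
Let $\CB\subseteq\Gr_m/t^\BZ$ be the set where $\tau<\tau_0$. Outside $\CB$, the map $L\mapsto L^+$ increases $\Delta$ by at least $\ell/2$. As $\Delta\le0$, every class reaches $\CB$ after finitely many steps. The classes that need exactly $i$ steps contribute at most $2^{-i}$ times the contribution of $\CB$. So it is enough to show that $\sum_\CB e^{m\Delta(L)}$ converges.

Represent each class in $\CB$ by a lattice with $0\le d<m$. Then $L/tL$ has covolume at most $1$, and its nonzero integral vectors have length at least $c$. By Minkowski's second theorem it has $m$ independent integral vectors of length at most $C$. Now consider the pair $(\GL_m,\GL_m)$. Formula \eqref{gauss} gives $\theta_\Phi^{tL,L}(1)\ge c\,e^{m\Delta(L)}$. The sum of the left side over all $L$ is finite by Theorem \ref{kernel}.
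\end{proof}

\subsection{The first moment}

\begin{lem}\label{Lone}
Let $m<n$ and $f\in\CS^G$. For $N\ge2$ we have, with norms taken on $[H]$,
\[
\|B_N\|_{L^1}+\|\theta_{f,N}-\theta_{f,N-1}\|_{L^1}\le Ce^{-cN^2}.
\]
\end{lem}

\begin{proof}
Since $r=m$, we have $\nu(L)=\max_i|a_i|$. Lemma \ref{degbound} and Proposition \ref{zeta}, with $s=m+\frac12$, give
\begin{equation}\label{tail}
\sum_{\nu(L)\ge N/2}e^{n\deg L}\le Ce^{-cN^2}.
\end{equation}
Since $m<n$, formula \eqref{mean} applies to every $L$. By \eqref{maj} and \eqref{gaussint}, the integrals of $|f_N|$ and $|\hat f_N|$ over $X(\Lambda_N,L)_\BA$ are at most $C^Ne^{n\deg L}$. The same bound then holds for the integral of $|f_{\Lambda_{N-1},L}|$ when $L\supseteq\Lambda_{N-1}$. With \eqref{tail} this proves the estimate for $B_N$.

Compare both $\theta_{f,N}(h)$ and $\theta_{f,N-1}(h)$ with the sum of $f_{\Lambda_{N-1},\Lambda_{-N}}(xh)$ over all rational $x$. Using Poisson summation for the first comparison, we get
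\[
\theta_{f,N}(h)-\theta_{f,N-1}(h)=\sideset{}{'}\sum_{y\in X_N}\hat f_N(yh^{-\T})+\sideset{}{'}\sum_{x\in X(\Lambda_{N-1},\Lambda_{-N})}f_{\Lambda_{N-1},\Lambda_{-N}}(xh).
\]
A prime restricts the sum to matrices with a pole of order exactly $N$. Such matrices generate lattices with $\nu(L)=N$. The map $h\mapsto h^{-\T}$ preserves the measure on $[H]$. So \eqref{mean} and \eqref{tail} bound both sums as before.
\end{proof}

\subsection{Higher moments}
Let $\vartheta_N$ be the function $\theta_{\Phi,N}$ for the pair $(\GL_1,\GL_n)$. The Gaussian is a product over the rows of $x$. So for the pair $(\GL_m,\GL_n)$ we have $\theta_{\Phi,N}=\vartheta_N^m$.

\begin{prop}\label{moment}
There is a constant $C$ such that, for each $0<\epsilon<1$,
\[
\int_{[H]}\vartheta_N(h)^{n-\epsilon}\,dh\le C_\epsilon\,e^{CN+C\epsilon N^2}\qquad(N\ge1).
\]
\end{prop}

\begin{proof}
In this proof $X_N$, $\Phi_N$ and $L_x$ refer to the pair $(\GL_n,\GL_n)$. Let $h$ be reduced, so that only integral $x$ contribute to $\vartheta_N(h)^n=\sum_{x\in X_N}\Phi_N(xh)$. We first show that every integral $x\in X_N$ satisfies
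\begin{equation}\label{rowcol}
e^{-\deg L_x}\le e^{CN^2}(1+\|xh_\infty\|)^{2nN}\,\vartheta_N(h).
\end{equation}

Write $x=\sum x_it^i$. Let $\CT(x)$ be the block matrix $(x_{i-j})$ with $-N\le i<N$ and $0\le j<2N$. Its columns are the coefficient vectors of $t^j$ times the columns of $x$, so they span $L_x/\Lambda_N$. Its rows, with the blocks read in reverse order, are the coefficient vectors of powers of $t$ times the rows of $x$. They span a subspace $Y$ of the row space $t^{-N}R^n/t^NR^n$. Let $d\le2nN$ be the rank of $\CT(x)$.

We can write $\CT(x)=A_1A_2A_3$. Here the columns of $A_1$ are a basis of $(L_x/\Lambda_N)_\BZ$, the rows of $A_3$ are a basis of $Y_\BZ$, and $A_2$ is a nonsingular integral $d\times d$ matrix. The rows of $\CT(xh_\infty)$ are those of $\CT(x)$ multiplied by $h_\infty$. Hence the product of the nonzero singular values of $\CT(xh_\infty)$ is at least
\[
\operatorname{covol}\big((L_x/\Lambda_N)_\BZ\big)\cdot\operatorname{covol}(Y_\BZ h_\infty),
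\]
where the covolumes are taken for the unweighted Euclidean norm. Each singular value is at most $\sqrt{2N}\,q^N\|xh_\infty\|$. Passing to the norm $\|\cdot\|$ changes each covolume by a factor of at most $q^{Nd}$. For that norm, \eqref{poisson} gives
\[
\operatorname{covol}(Y_\BZ h_\infty)^{-1}\le q^{nN(N-1)/2}\vartheta_N(h).
\]
Since $\deg\Lambda_N=O(N^2)$, this proves \eqref{rowcol}.

For $y\ge0$ we have $(1+y)^{2nN\epsilon}\le e^{\epsilon(n^2N^2+y^2)}$. We use \eqref{rowcol} to bound $\vartheta_N(h)^{-\epsilon}$ in each term of $\sum_x\Phi_N(xh)\vartheta_N(h)^{-\epsilon}$, and obtain
\begin{equation}\label{tilt}
\vartheta_N(h)^{n-\epsilon}\le e^{C\epsilon N^2}\sum_{x\in X_N}e^{\epsilon\deg L_x}\,\Phi_{N,2}(xh).
\end{equation}

Next we claim that, for each $L$ between $\Lambda_N$ and $\Lambda_{-N}$,
\begin{equation}\label{full}
\int_{[H]}\sum_{L_x=L}\Phi_{N,2}(xh)\,dh\le C\int_{X(\Lambda_N,L)_\BA}\Phi_{N,2}(x)\,dx\le C^Ne^{n\deg L}.
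\end{equation}
The second inequality follows from \eqref{gaussint}. The first follows from \eqref{mean} unless $L/(tL+\Lambda_N)$ has dimension $n$. In that case apply Lemma \ref{unfold} with $k=1$. In an integral basis, $\bar F(x)$ is a multiple of $e^{-\pi|g_0x_\infty|^2}\mathbf 1(x)$ for some $g_0\in\GL_n(\BR)$. The sum over $x\in\GL_n(\BQ)$ unfolds to an integral over $\GL_n(\BA)^1$. So we need
\[
\int_{\{h\in\GL_n(\BR):\,\det h=\pm1\}}e^{-\pi|g_0h|^2}dh\le C\int_{M_n(\BR)}e^{-\pi|g_0x|^2}dx,
\]
uniformly in $g_0$. This follows by restricting the right side to $x=\lambda h$ with $0<\lambda\le1$.

By \eqref{tilt} and \eqref{full}, the integral in the proposition is at most
\[
C^Ne^{C\epsilon N^2}\sum_{L\in\Gr_n}e^{(n+\epsilon)\deg L}.
\]
The sum is finite by Proposition \ref{zeta}.
\end{proof}

\begin{thm}\label{Lp}
Let $m<n$, $1\le p<n/m$ and $f\in\CS^G$. Then $S_N\in L^p([H])$, and
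\[
\|B_N\|_{L^p}+\|\theta_f-\theta_{f,N}\|_{L^p}\le Ce^{-cN^2},
\]
with constants depending also on $p$. Consequently every function in $L^{p'}([H])$ with $p'>n/(n-m)$ is admissible.
\end{thm}

\begin{proof}
By \eqref{maj} and \eqref{poisson} we have $S_N\le C^N\vartheta_N^m$. Put $p_1=(n-\epsilon)/m$, with $\epsilon$ so small that $p_1>p$. Proposition \ref{moment} gives $\|S_N\|_{L^{p_1}}\le C_\epsilon e^{CN+C\epsilon N^2}$.

Let $F$ be $B_N$ or $\theta_{f,N}-\theta_{f,N-1}$, so that $|F|\le S_N+S_{N-1}$. Define $\sigma$ by $1/p=\sigma+(1-\sigma)/p_1$. H\"older's inequality and Lemma \ref{Lone} give
\[
\|F\|_{L^p}\le\|F\|_{L^1}^\sigma\|F\|_{L^{p_1}}^{1-\sigma}\le C_\epsilon\,e^{CN+(C\epsilon-c\sigma)N^2}.
\]
As $\epsilon\to0$, the number $\sigma$ tends to $(1/p-m/n)/(1-m/n)>0$. So we can fix $\epsilon$ with $C\epsilon<c\sigma$. Summing the differences proves the estimate. The last assertion follows from H\"older's inequality.
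\end{proof}

\section{Cusp Forms}

\subsection{Decay}
Garland, Miller and Patnaik \cite{GMP} observed that loop groups require more than the usual rapid decay of cusp forms, and they proved estimates of exponential type. The following weaker bound is enough for us. We include a proof that covers every level.

\begin{lem}\label{decay}
Every cusp form $\varphi$ on $[\GL_n]$ is strongly decreasing.
\end{lem}

\begin{proof}
We may assume that $n\ge2$. Recall that $\varphi$ is bounded. Let $M_j$ be the supremum of $|Z_1\cdots Z_j\varphi|$, where the $Z_i\in\mathfrak{sl}_n(\BR)$ have norm at most $1$ and act by right differentiation.

Fix $\epsilon>0$. By \cite[Theorem 1]{HC} we have $\varphi(h)=\int\alpha(y)\varphi(hy)\,dy$ for some $\alpha\in C_c^\infty(\SL_n(\BR))$ supported in any prescribed neighborhood of $1$. Choose the neighborhood so that $\Ad(y^{-1})$ has norm at most $e^\epsilon$ on it. Put one derivative on $\alpha$ and move the others past $y$. This gives $M_j\le C_\epsilon e^{\epsilon(j-1)}M_{j-1}$, so $M_j\le C_\epsilon^je^{\epsilon j^2}M_0$.

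Let $h=(h_\infty,h_{\mathrm{fin}})$, with $h_\infty$ in a Siegel set of $\SL_n(\BR)$ and $h_{\mathrm{fin}}\in\GL_n(\widehat\BZ)$. Some simple root is at least $ce^{c\rho(h)}$ on the diagonal part of $h_\infty$. Let $\mathfrak u$ be the nilradical of the corresponding maximal parabolic subalgebra. It is abelian, and $\Ad(h_\infty^{-1})$ has norm at most $Ce^{-c\rho(h)}$ on it.

The function $Z\mapsto\varphi(\exp(Z)h)$ on $\mathfrak u$ is periodic under a fixed cocompact discrete subgroup, and it has mean zero by cuspidality. For any $j\ge1$, a function of period $1$ in one variable differs from its mean by at most the supremum of its $j$-th derivative. Applying this in one coordinate after another, we find
\[
|\varphi(h)|\le C\big(Ce^{-c\rho(h)}\big)^jM_j.
\]
Take $j=\lceil c\rho(h)/2\epsilon\rceil$. Then $\log|\varphi(h)|\le-c^2\rho(h)^2/4\epsilon+O_\epsilon(\rho(h))$, where $c$ does not depend on $\epsilon$.
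\end{proof}

\subsection{The lifting of a cusp form}
From now on $k=1$. Put $\Lambda_0'=tR^r\oplus R^{m-r}$. The map $\gamma\mapsto(\gamma^\T\Lambda_0',\gamma^\T\Lambda_0)$ is a bijection from $P(\BQ)\backslash G(\BQ)$ to $\CP$, and $f^\flat=f_{\Lambda_0',\Lambda_0}$. So if $\gamma$ corresponds to $(L',L)$, formula \eqref{equi} gives
\begin{equation}\label{term}
I_f(\varphi,\gamma g)=\int_{[H]}\theta_{\omega(g)f}^{L',L}(h)\,\varphi(h)\,dh.
\end{equation}
The sum of these terms over $\CP_N$ is $E_f^N(\varphi,g)$.

\begin{thm}\label{cusp}
Let $\varphi$ be a nonzero cusp form on $[\GL_n]$.
\begin{enumerate}[(i)]
\item Let $n\ge2$. For all $f\in\CS'$ and $g\in\widetilde G(\BA)$, the integral \eqref{lift} converges absolutely and equals $\lim_NE_f^N(\varphi,g)$. It vanishes if $m<n$.
\item If $m\ge n$, then for every $q>1$ there is a basic $f$ with $\Theta_f(\varphi,1)\ne0$.
\end{enumerate}
\end{thm}

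For $m=n$ the sets $\CP_N$ exhaust $\CP$, and (i) is the main theorem of \cite{CZ}. The proof of (ii) degenerates to the classical lifting. It is close in spirit to the use of large $q$ in \cite{LZ2}.

\begin{proof}
(i) We may take $g=1$. By \eqref{limit} and Lemma \ref{decay}, the integral converges absolutely and equals $\lim_N\int\theta_{f,N}\varphi$. Since $f_N$ is a Schwartz function, $S_N\le e^{C_N\rho}$. So we may apply Lemma \ref{unfold} and integrate term by term:
\[
\int_{[H]}\theta_{f,N}\,\varphi\,dh=\sum_{\Lambda_N\subseteq L\subseteq\Lambda_{-N}}\int_{[\GL_n]}\theta_f^{tL+\Lambda_N,L}\,\varphi\,dh.
\]
Let $j=\dim L/(tL+\Lambda_N)$. If $j>n$, there are no generating matrices. If $j=0$, the term is a multiple of $\int\varphi=0$. If $0<j<n$, the generating matrices form one $\GL_n(\BQ)$-orbit. Its stabilizer contains the unipotent radical of a maximal parabolic subgroup as a normal subgroup, so the term vanishes by cuspidality. Only $j=n$ remains. These terms are indexed by $\CP_N$ if $m\ge n$. If $m<n$ there are none, and the same argument gives $E^N_f=0$.

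(ii) Consider the classical theta lifting
\[
\phi\mapsto\int_{[\GL_n]}\sum_{x\in M_{m\times n}(\BQ)}\phi(xh)\,\varphi(h)\,dh.
\]
This is a tempered complex measure on $M_{m\times n}(\BA)$. Distinct $\GL_n(\BQ)$-orbits generate disjoint $\GL_n(\BA)^1$-orbits. On the orbit of a matrix of rank $n$ the measure is $\varphi\,dh\ne0$. By the density of Hermite functions, it is therefore nonzero on some pure tensor $\phi$ whose real component is a polynomial times the standard Gaussian.

In $\Phi$, replace the factor belonging to the coefficient $y_{-1}$ by $\hat\phi(y_{-1})$. This gives a basic function $f$. Let $z_1,z_2,\dots$ be the remaining real coordinates on $V_-$. For $\lambda\ge0$ and $J\geq1$ put
\[
f_{J,\lambda}=f\cdot\exp\Big(-\lambda\sum_{i\le J}z_i^2\Big).
\]
Since $|f_{J,\lambda}|\le|f|$, Proposition \ref{growth} shows that \eqref{lift} makes sense for $f_{J,\lambda}$ at $g=1$, and it justifies dominated convergence. The subspace $\{(0,y_{-1}t^{-1})\}$ is stable under $H$. So as $J,\lambda\to\infty$, only this subspace survives in the theta series. By Poisson summation, $\Theta_{f_{J,\lambda}}(\varphi,1)$ tends to the classical lifting of $\phi$. We fix $J$ and $\lambda$ for which it is nonzero.

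The function $f$ contains a Gaussian factor in $z_1,\dots,z_J$. By the proof of Proposition \ref{growth}, $\Theta_{f_{J,\lambda}}(\varphi,1)$ is therefore holomorphic in $\lambda$ on a half plane $\operatorname{Re}\lambda>-c$. Some derivative at $\lambda=0$ is nonzero. That derivative is the lifting attached to the basic function $(-\sum_{i\le J}z_i^2)^jf$, for some $j\ge0$.
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Necessity of the growth condition}

\begin{prop}\label{nec}
In Theorem \ref{main}, (b) implies (c).
\end{prop}

\begin{proof}
We may assume that $n\ge2$. Since $\Phi_N\ge0$, the function $\theta_{\Phi,N}(h)$ is at least the sum of $\Phi_N(xh)$ over $x\in X(\Lambda_N,\Lambda_0)$. Apply Poisson summation on this space. All terms on the dual side are nonnegative, and we keep only the characters that are trivial on $X(\Lambda_N,\Lambda_1)_\BA$. Letting $N\to\infty$, we get
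\begin{equation}\label{lower}
\theta_\Phi(h)\ge\sum_{x\in M_{m\times n}(\BQ)}\phi_0(xh(0)),\qquad\phi_0(x)=e^{-\pi|x_\infty|^2}\mathbf 1(x).
\end{equation}

Let $Q=M_QU_Q$ be the standard parabolic subgroup of $\GL_n$ of type $(n-j,j)$, where $0<j<n$. Let $a(s)\in\SL_n(\BR)$ be the positive central element of $M_Q(\BR)$ at which the modulus character of $Q$ equals $e^s$. Consider $h=u\,a(s)\mu\kappa$, where $u\in U_Q(\BA)$, $\mu\in M_Q(\BA)^1$, and $\kappa$ is in the standard maximal compact subgroup. The determinant of the last block of $a(s)\mu$ has norm $e^{-s/n}$. Restrict the sum in \eqref{lower} to matrices supported in the last $j$ columns. Poisson summation then shows that the sum is at least $e^{ms/n}$.

In these coordinates the Haar measure is $e^{-s}\,du\,ds\,d\mu\,d\kappa$. If $u$ and $\mu$ stay in compact sets and $s\ge0$, then $h$ stays in a Siegel set, which covers $[\GL_n]$ a bounded number of times. So (b) implies that the constant term $\varphi_Q$ satisfies
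\[
\int_0^\infty|\varphi_Q(a(s)\mu\kappa)|\,e^{(m/n-1)s}\,ds<\infty
\]
for almost all $\mu$ and $\kappa$. As a function of $s$, the constant term is a finite sum of exponentials $e^{\lambda s}$ times polynomials whose coefficients are continuous in $(\mu,\kappa)$. Hence every exponent has $\operatorname{Re}\lambda<1-m/n$. Choose $\beta<1-m/n$ larger than all these real parts, for all $Q$.

Let $\delta$ be the modulus character of the Borel subgroup. We claim that
\begin{equation}\label{MW}
|\varphi|\le C\delta^\beta\quad\text{on a Siegel set}.
\end{equation}
By \cite[Lemma I.4.1]{MW}, on a Siegel set $|\varphi|$ is bounded by a finite sum, indexed by the standard parabolic subgroups $Q'$ and the unnormalized cuspidal exponents $\chi$ of $\varphi$ along $Q'$. Each term is the product of $|\chi|$, a logarithmic factor in the central directions of $M_{Q'}$, and an arbitrarily prescribed positive character in the remaining directions. We prescribe the restriction of $\delta^\beta$. If $Q\supseteq Q'$ is maximal, the restriction of $\chi$ to the elements $a(s)$ is one of the $e^{\lambda s}$ above. So in the central directions, $\delta^\beta/|\chi|$ is a product of strictly positive powers of the simple roots of $Q'$. It absorbs the logarithmic factor, and \eqref{MW} follows.

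Suppose that $m<n$. The function $\delta^{\beta p}$ is integrable on a Siegel set when $\beta p<1$, and this allows some $p>n/(n-m)$. Suppose that $m\ge n$. Then $\beta<0$, so $\varphi$ is bounded. Thus $\varphi_Q(a(s)\mu\kappa)$ is bounded on the whole line $s\in\BR$, while all its exponents have negative real part. It must vanish, and $\varphi$ is cuspidal.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{nec}. Assume (c). Then $\varphi$ is admissible, by Theorem \ref{Lp} if $m<n$ and by Lemma \ref{decay} if $m\ge n$. Apply Theorem \ref{kernel} with $k=1$ to $\omega(g)f\in\CS^G$. In view of \eqref{term}, this gives (a), part (i), and the limit formula in (ii).

Let $m>n$. By Lemma \ref{pairs}(ii), the sums $E_f^N$ run over pairwise disjoint sets of cosets. If $E_f(\varphi,g)$ converges absolutely, they tend to $0$, and so $\Theta_f(\varphi,g)=0$. The last assertion is Theorem \ref{cusp}(ii).
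\end{proof}

\begin{proof}[Proof of Theorem \ref{SW}]
Let $m<n$. The constant function satisfies (c). The mean value formula and Fourier inversion give
\[
I_f(1,g)=\int_{M_{m\times n}(\BA)}(\omega(g)f)^\flat(x)\,dx=(\omega(g)f)(0).
\]
So the identity follows from Theorem \ref{main}(i).

Let $m\ge n\ge2$. The constant function is not cuspidal, so the integral of $\theta_\Phi\ge0$ is infinite by Proposition \ref{nec}. By \eqref{equi} and \eqref{gauss}, the series is $\sum_Le^{n\deg L}$. The lattices $\Lambda_1+R\xi$ with $\xi\in\BZ^m$ primitive already contribute $\frac12\sum_\xi|\xi|^{-n}=\infty$.
\end{proof}

\end{document}
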